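\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Id}{{\rm Id}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[Extension from singular analytic sets]{Extension from singular analytic sets within algebras of holomorphic functions on coverings of Stein manifolds}
\author{Claude}
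\date{Autonomous unpublished manuscript}

\begin{abstract}
Brudnyi and Kinzebulatov proved that holomorphic functions extend from uniformly non-singular submanifolds within certain algebras on coverings of Stein manifolds, such as the algebras of almost periodic and of fibrewise bounded holomorphic functions. We consider analytic sets with arbitrary singularities and find a necessary and sufficient condition. Extension is possible over every Stein domain of the base if and only if the ideals of the translates of the set converge to the full ideals of their limit sets. For hypersurfaces, curves and complete intersections the same condition characterizes extension over the base itself. For hypersurfaces it says that no limit of translates has a multiple component. As an application we obtain almost periodic extension from the zero sets of a large class of exponential sums.
\end{abstract}

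\maketitle

\section{Introduction}

By a theorem of H.~Cartan, a holomorphic function on an analytic subset of a Stein manifold is the restriction of a global holomorphic function, whatever the singularities of the subset. Once bounds are imposed on the functions, the behaviour of the subset at infinity starts to matter, and the usual way to control it is to assume some uniform non-singularity. In this paper we determine what is actually needed for the following class of algebras, introduced by A.~Brudnyi and D.~Kinzebulatov \cite{BK1,BK2}.

Let $p:X\to X_0$ be a connected regular covering of a complex manifold of dimension $n\ge1$, with deck transformation group $G$. Let $\fa\subset\ell_\infty(G)$ be a closed unital subalgebra invariant under right translations. For a domain $D_0\subset X_0$ we write $D:=p^{-1}(D_0)$.

\begin{definition}
The algebra $C_\fa(D)$ consists of the functions $f$ on $D$ such that

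(1) $f$ is bounded and uniformly continuous on $p^{-1}(U_0)$ for each $U_0\Subset D_0$, in a metric lifted from $X_0$;

(2) all functions $g\mapsto f(g\cdot x)$, $x\in D$, lie in $\fa$.

We set $\cO_\fa(D):=\cO(D)\cap C_\fa(D)$. For an analytic set $Z\subset X$ we set $\cO_\fa(Z\cap D):=\cO(Z\cap D)\cap C_\fa(D)|_{Z\cap D}$. We call $Z$ \emph{interpolating over $D_0$} if the restriction map $\cO_\fa(D)\to\cO_\fa(Z\cap D)$ is onto.
\end{definition}

\begin{example}\label{tube}
The choice $\fa=\ell_\infty(G)$ gives all fibrewise bounded holomorphic functions. For a second example, let $X$ be a tube $T=\RR^n+i\Omega$ over a convex domain $\Omega$, let $p(z)=(e^{iz_1},\dots,e^{iz_n})$, and let $\fa=AP$ be the algebra of almost periodic functions on $G=2\pi\ZZ^n$. Then $p(T)$ is Stein, and $\cO_{AP}(T)$ is Bohr's algebra of holomorphic almost periodic functions \cite[Thm.~1.3]{BK2}.
\end{example}

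Suppose that $X_0$ is Stein and $\fa$ is self-adjoint. The extension theorem \cite[Thm.~2.10]{BK2} states that every \emph{complex $\fa$-submanifold} is interpolating over $X_0$. These are the submanifolds cut out by holomorphic $\fa$-functions with uniformly non-degenerate Jacobian matrix \cite[Def.~2.6]{BK2}. Preimages of submanifolds of the base had been treated earlier, for fibrewise bounded functions, in \cite{Br}. We know of no later result for these algebras that goes beyond $\fa$-submanifolds. The parallel problem for Bargmann--Fock spaces is in a similar state: uniform flatness together with a density bound suffices for extension from a hypersurface \cite{OSV,PV1}, but uniform flatness is not necessary, and a geometric characterization is asked for in \cite{PV2}.

We work with analytic sets of pure dimension and uniformly bounded local volume, with no assumption on their singularities, and obtain

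\smallskip
-- a necessary and sufficient condition for interpolation over all Stein domains of $X_0$, which strictly contains \cite[Thm.~2.10]{BK2} (subsection \ref{ssmain});

\smallskip
-- a necessary and sufficient condition for interpolation over $X_0$ itself for hypersurfaces, curves and complete intersections, and hence in all dimensions when $n\le3$ (subsection \ref{ssglobal});

\smallskip
-- almost periodic extension from zero sets of exponential sums (subsection \ref{ssexp});

\smallskip
-- the failure of the extension theorem for every algebra $\fa$ that is not self-adjoint (subsection \ref{ssnsa}).

\section{Extension theorems within $\cO_\fa(X)$}

\emph{From now on $X_0$ is Stein. Except in Proposition \ref{nsa}, the algebra $\fa$ is self-adjoint.}

\subsection{}
We recall the fibrewise compactification of \cite{BK1} in a form suited to our purposes. Let $K$ be the maximal ideal space of $\fa$, so that $\fa\cong C(K)$. Point evaluations give a map $j:G\to K$ with dense image, and $G$ acts on $K$ on the right so that $j(h)g=j(hg)$. The fibrewise compactification $c_\fa X$ is the quotient of $X\times K$ by the action $(x,\omega)\mapsto(g\cdot x,\omega g^{-1})$. It is a bundle over $X_0$ with fibre $K$, and locally we identify it with $X\times K$.

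For a function $f$ on a subset of $X\times K$ we write $f_\omega:=f(\cdot,\omega)$. The structure sheaf $\cO$ of $c_\fa X$ consists of germs of continuous functions $f$ with all $f_\omega$ holomorphic. Its stalks are denoted by $\cO_{(x,\omega)}$, while $(\cO_x,\fm_x)$ is the usual local ring of $X$. Elements $f$ of $C_\fa(D)$ correspond to the continuous functions on $D\times K$ satisfying
\begin{equation}\label{equiv}
f_{\omega g}(z)=f_\omega(g\cdot z),
\end{equation}
by the rule $f_{j(g)}(z)=f(g\cdot z)$. Under this correspondence $\cO_\fa(X)=\Gamma(c_\fa X,\cO)$.

A sheaf of $\cO$-modules is called \emph{coherent} if each point has a neighbourhood over which the sheaf has resolutions of every finite length by free sheaves of finite rank.

\begin{theorem}[\cite{BK1}]\label{AB}
If $\mathcal A$ is a coherent sheaf on $c_\fa X$, then its global sections generate all its stalks, and $H^i(c_\fa X,\mathcal A)=0$ for $i\ge1$.
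\end{theorem}

\subsection{}\label{ssmain}
Lift a complete Hermitian metric from $X_0$ to $X$. For a closed set $W\subset X$ put $\delta_W:=\min\{1,{\rm dist}(\cdot,W)\}$, with $\delta_\varnothing=1$. We write $W'\to W$ if $\delta_{W'}\to\delta_W$ locally uniformly. This is Kuratowski convergence, and it makes the family of closed subsets of $X$ a compact metrizable space. The closure $\cH(Z)$ of $\{g\cdot Z:g\in G\}$ in this space is the \emph{hull} of $Z$.

\begin{definition}\label{aset}
An analytic set $Z\subset X$ of pure dimension $d<n$ is an \emph{analytic $\fa$-set} if

(1) $\sup_{g\in G}{\rm vol}_{2d}(Z\cap g\cdot E)<\infty$ for every compact $E\subset X$;

(2) all functions $g\mapsto\delta_Z(g\cdot x)$, $x\in X$, lie in $\fa$.
\end{definition}

Condition (2) is vacuous for $\fa=\ell_\infty(G)$. Throughout, $k:=n-d$.

By Bishop's theorem \cite{Bi}, \cite[\S\S15.5, 16.1]{Ch}, every $W\in\cH(Z)$ is empty or analytic of pure dimension $d$, and satisfies (1). We denote by $I_x(W)\subset\cO_x$ the ideal of germs vanishing on $W$. By (2) and the equicontinuity of the functions $\delta_W$, there is a continuous surjection
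\[
K\to\cH(Z),\quad\omega\mapsto Z_\omega,\qquad Z_{j(g)}=g^{-1}\cdot Z,\quad Z_{\omega g}=g^{-1}\cdot Z_\omega .
\]
Hence $\{(x,\omega):x\in Z_\omega\}$ defines a closed subset $Y\subset c_\fa X$, in which the image of $Z$ is dense. Let $I_Y\subset\cO$ be the sheaf of germs vanishing on $Y$.

\begin{definition}\label{stable}
Let $W\in\cH(Z)$ and $x\in W$. The set $Z$ is \emph{stable at $(W,x)$} if every germ in $I_x(W)$ has a representative $h$ on a neighbourhood $U$ of $x$ with the following property: whenever $W_\nu\to W$ in $\cH(Z)$, there are $h_\nu\in\cO(U)$ that vanish on $W_\nu\cap U$ and converge uniformly to $h$. If this holds for all $(W,x)$, we call $Z$ \emph{stable}.
\end{definition}

It is enough to check this for a system of generators of $I_x(W)$. Our main result is the following.

\begin{theorem}\label{main}
For an analytic $\fa$-set $Z$ the following conditions are equivalent:
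\begin{itemize}
\item[(a)] $Z$ is stable;
\item[(b)] $Z$ is interpolating over every Stein domain in $X_0$, in particular over $X_0$;
\item[(c)] $Z$ is interpolating over each member of some cover of $X_0$ by evenly covered Stein domains;
\item[(d)] for each $\omega\in K$, the functions $F_\omega$ with $F\in\cO_\fa(X)$, $F|_Z=0$, generate the ideal sheaf of $Z_\omega$.
\end{itemize}
These conditions imply that $I_Y$ is coherent.
\end{theorem}

Theorem \ref{main} is proved in Section \ref{secmain}. Since (a) does not refer to $\fa$, an analytic $\fa$-set has property (b) for $\fa$ if and only if it has it for $\ell_\infty(G)$.

\subsection{}\label{ssglobal}
Next we ask what follows from interpolation over $X_0$ alone. The following notion expresses that no two sheets of $Z$ merge in a limit.

\begin{definition}\label{simple}
An analytic $\fa$-set $Z$ has \emph{simple limits} if every regular point of every $W\in\cH(Z)$ is the centre of a coordinate polydisk $P'\times P''\subset\CC^d\times\CC^k$ in which $W=P'\times\{0\}$, and in which each $W'\in\cH(Z)$ close to $W$ is the graph of a holomorphic map $P'\to P''$ that tends to $0$ as $W'\to W$.
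\end{definition}

\begin{theorem}\label{global}
Suppose that an analytic $\fa$-set $Z$ is interpolating over $X_0$. Then $Z$ is stable at $(W,x)$ whenever $x$ is a regular point or an isolated singular point of $W\in\cH(Z)$. In particular, $Z$ has simple limits.
\end{theorem}

\begin{corollary}\label{hyper}
Let $Z$ be an analytic $\fa$-set.

{\rm (1)} If $Z$ is a hypersurface, then it is interpolating over $X_0$ if and only if it has simple limits, and if and only if it is stable.

{\rm (2)} If all $W\in\cH(Z)$ have only isolated singularities, e.g., if $d\le1$, then $Z$ is interpolating over $X_0$ if and only if it is stable.
\end{corollary}

Thus for $n\le3$ the analytic $\fa$-sets interpolating over $X_0$ are exactly the stable ones. For complete intersections the criterion can be read off from the equations.

\begin{corollary}\label{ci}
Let $f\in\cO_\fa(X)^k$, $1\le k\le n$. Assume that the zero set of every locally uniform limit of translates $f(g\,\cdot)$ is empty or of pure codimension $k$, and that $df$ has rank $k$ on a dense subset of $Z:=f^{-1}(0)$. Then $Z$ is an analytic $\fa$-set. It is interpolating over $X_0$ if and only if, for every such limit $\tilde f$, the differential $d\tilde f$ has rank $k$ on a dense subset of $\tilde f^{-1}(0)$. In this case $Z$ is stable.
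\end{corollary}

These three statements are proved in Section \ref{secglobal}.

\subsection{}\label{ssexp}
Consider an exponential sum
\[
f(z)=\sum_{\lambda\in\Lambda}c_\lambda e^{i\langle\lambda,z\rangle},\qquad\Lambda\subset\RR^n\ \text{finite},\quad c_\lambda\neq0,
\]
with at least two terms; here $\langle\lambda,z\rangle=\sum\lambda_lz_l$. If $\mu_1,\dots,\mu_N$ is a basis of the group generated by $\Lambda$, then $f=P(e^{i\langle\mu_1,z\rangle},\dots,e^{i\langle\mu_N,z\rangle})$ for a Laurent polynomial $P$.

\begin{theorem}\label{exp}
Suppose that $P$ has no multiple factors, and that for every non-zero $v\in\RR^n$ some line parallel to $v$ contains exactly one or exactly two points of $\Lambda$. Let $Z:=f^{-1}(0)$. Then for every convex tube $T\subset\CC^n$, each function in $\cO_{AP}(Z\cap T)$ extends to a holomorphic almost periodic function on $T$.
\end{theorem}

The condition on $\Lambda$ holds, for instance, if no three of its points are collinear. Nothing is assumed about the singularities of $Z$ or the arithmetic of the frequencies. The proof is in Section \ref{seclast}.

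\subsection{}\label{ssnsa}
In \cite[\S2.5]{BK2} it is asked how far the extension theorem depends on the self-adjointness of $\fa$. It turns out that this hypothesis can never be dropped.

\begin{proposition}\label{nsa}
Suppose that $\fa$ is not self-adjoint. Then there are a coordinate ball $U_0\subset X_0$ and a map $h\in\cO_\fa(p^{-1}(U_0))^n$, whose Jacobian matrix is the identity, such that $h^{-1}(0)$ lies over a compact subset of $U_0$ and is not interpolating over $X_0$.
\end{proposition}

This is also proved in Section \ref{seclast}.

\section{Examples}

\subsection{Complex $\fa$-submanifolds}
Let $Z$ be a complex $\fa$-submanifold of positive codimension. By \cite[Props.~5.4, 5.7]{BK2}, its closure in $c_\fa X$ is locally the zero set of sections $h_1,\dots,h_k$ of $\cO$ with independent differentials along $X$, and the slices of this closure are submanifolds depending continuously on $\omega$. So $Z$ is an analytic $\fa$-set, all members of $\cH(Z)$ are smooth, and $Z$ is stable by Lemma \ref{crit} below. Therefore Theorem \ref{main} contains \cite[Thm.~2.10]{BK2}.

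\subsection{Almost periodic sets}\label{exap}
Here $X=\CC^n$ and $\fa=AP$ as in Example \ref{tube}, and $\alpha=\sqrt2$.

(1) The zero set of $\sin z_1\,\sin z_2\,\sin(\alpha z_1+z_2)$ in $\CC^2$ consists of three families of lines, and it has pairs of singular points arbitrarily close to each other. A limit of translates only changes the phase of the last factor, so it has no multiple component. By Corollary \ref{ci} this set is interpolating.

(2) Let
\[
f^\tau=\alpha e^{iz_1}+e^{iz_2}+e^{i(\tau-\alpha z_1-z_2)}-(2+\alpha),\qquad\tau\in\RR.
\]
The equations $f^\tau=0$, $df^\tau=0$ say that all three exponentials equal $1$. They are solvable only if $\tau\in2\pi(\ZZ+\alpha\ZZ)$. Hence $Z=\{f^\pi=0\}$ is a smooth curve. It is not an $AP$-submanifold, because its hull contains the curve $\{f^0=0\}$, which has a node at the origin. It is interpolating by Theorem \ref{exp}. So our results are new even for smooth $Z$.

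(3) The zeros of $\sin z_1\cos\alpha z_1$ are simple, but the limit $\sin z_1\sin\alpha z_1$ of its translates vanishes to second order on $\{z_1=0\}$. This zero set is not interpolating.

(4) In $\CC^3$ consider the unions of lines
\[
Z^\tau=\{z_2,z_3\in2\pi\ZZ\}\cup\{z_1\in2\pi\ZZ,\ \alpha z_3\in\tau+2\pi\ZZ\},\qquad\tau\in\RR.
\]
They form the hull of the smooth analytic $AP$-set $Z^\pi$, which has simple limits. A function vanishing on $Z^\tau$ vanishes at $0$ and at $(0,0,\tau/\alpha)$. So $z_3\in I_0(Z^0)$ is not a limit of such functions as $\tau\to0$, $\tau\ne0$. By Corollary \ref{hyper}(2), $Z^\pi$ is not interpolating. Thus in codimension two simple limits do not suffice.

\section{Comments}

\subsection{A remaining question}
Let $2\le d\le n-2$. Outside the cases covered by Corollaries \ref{hyper}(2) and \ref{ci}, we do not know whether interpolation over $X_0$ alone implies stability. The only missing step is Lemma \ref{decay} at non-isolated singular points. Theorem \ref{main} has no such restriction.

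\subsection{Sources of the methods}
Testing interpolation on limits of translates goes back to Beurling \cite{Be}. Almost periodic holomorphic chains were studied in \cite{FRR}, and convergence of ideals of finite length, in a sense close to Definition \ref{stable}, in \cite{MRST}.

Lemma \ref{flat} adapts Douady's ``platitude et privil\`ege'' \cite{Do} to a parameter space with no analytic structure; see \cite{DFT} for a recent use of privileged neighbourhoods with convergent polynomial ideals. The description of branched coverings by symmetric functions and traces is standard in the theory of cycles \cite{Ba}. The passage from local to global extension through Theorem \ref{AB} is the one used in \cite{BK2}. The potential in Lemma \ref{pot} is Skoda's \cite{Sk}. The use of Ax's theorem to force a hypersurface of common zeros to be a hyperplane is taken from the theory of ideals of exponential polynomials, see \cite{BY}.

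\section{Structure of analytic $\fa$-sets}

In this section $Z$ is an analytic $\fa$-set.

\subsection{Stability}

\begin{lemma}\label{crit}
Let $x\in W\in\cH(Z)$ and $K_W:=\{\omega\in K:Z_\omega=W\}$. Suppose that for each $\omega\in K_W$ the germs $H_\omega$, $H\in(I_Y)_{(x,\omega)}$, generate $I_x(W)$. Then $Z$ is stable at $(W,x)$.
\end{lemma}

\begin{proof}
Let $h$ be a column of $s$ generators of the ideal sheaf $I(W)$ near $x$. Given $\omega_0\in K_W$, there are a ball $V$ about $x$, an open neighbourhood $L$ of $\omega_0$, and a column $H$ of sections of $I_Y$ on $V\times L$ with $H_{\omega_0}=h$. For $\omega\in K_W\cap L$ the column $H_\omega-h$ vanishes on $W$, and it tends to $0$ as $\omega\to\omega_0$. Fix a concentric ball $V'\Subset V$ and apply the open mapping theorem to the surjection $\cO(V)^s\to\Gamma(V,I(W))$ given by $h$. After shrinking $L$ we get holomorphic matrices $M_\omega$ with
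\[
H_\omega=M_\omega h,\qquad\|M_\omega-\Id\|\le1/2\ \text{ on }V',\qquad\omega\in K_W\cap L.
\]
Cover the compact set $K_W$ by finitely many such sets $L$, and let $U$ be the intersection of the corresponding balls $V'$.

If the approximation of $h$ on $U$ failed, there would be $\varepsilon>0$ and $\eta_\nu\in K$ such that $Z_{\eta_\nu}\to W$ and no holomorphic column vanishing on $Z_{\eta_\nu}\cap U$ is $\varepsilon$-close to $h$. Let $\omega$ be a cluster point of $(\eta_\nu)$. It lies in $K_W$, hence in one of the sets $L$. The columns $M_\omega^{-1}H_\eta$ vanish on $Z_\eta\cap U$ and tend to $h$ uniformly on $U$ as $\eta\to\omega$. This is a contradiction.
\end{proof}

\begin{lemma}\label{ss}
If $Z$ is stable at $(W,x)$ for all $W\in\cH(Z)$ and all regular points $x$ of $W$, then $Z$ has simple limits.
\end{lemma}

\begin{proof}
Take coordinates $(t,y)\in\CC^d\times\CC^k$ centred at $x$ with $W=\{y=0\}$. For $W'$ close to $W$, the map $y$ is uniformly close, on a fixed neighbourhood of a small closed polydisk $\bar P=\bar P'\times\bar P''$, to a holomorphic map $h'$ vanishing on $W'$. By the Cauchy estimates, $y\mapsto y-h'(t,y)$ is a contraction of $\bar P''$. So $\{h'=0\}\cap P$ is the graph of a small holomorphic map $P'\to P''$. The set $W'\cap P$ is a non-empty $d$-dimensional analytic subset of this connected graph, hence equals it.
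\end{proof}

\subsection{Local model}\label{model}
Assume that $Z$ has simple limits, and let $x\in Z_\omega$. Choose coordinates $(t,y)\in\CC^d\times\CC^k$ centred at $x$ and a polydisk $P=P'\times P''$ such that
\[
Z_\omega\cap(\{0\}\times\bar P'')=\{0\},\qquad Z_\omega\cap(\bar P'\times\partial P'')=\varnothing.
\]
The second condition persists for $Z_\eta$ with $\eta$ in an open neighbourhood $L$ of $\omega$. Hence $Z_\eta\cap P\to P'$ is a branched covering of some degree $m(\eta)\ge0$. Let $Z_\eta(t)\subset P''$ be its fibre over $t$, counted with multiplicities.

\begin{lemma}\label{cont}
After shrinking $L$, the degree $m=m(\eta)$ is constant, and the unordered $m$-tuple $Z_\eta(t)$ depends continuously on $(t,\eta)\in P'\times L$.
\end{lemma}

\begin{proof}
Fix $\eta_0\in L$ and a point $t_0$ over which $Z_{\eta_0}$ is unbranched. By Definition \ref{simple}, for $\eta$ near $\eta_0$ the part of $Z_\eta\cap P$ over a small ball about $t_0$ consists of $m(\eta_0)$ graphs, and these converge to the graphs forming $Z_{\eta_0}$ as $\eta\to\eta_0$. So $m(\eta)$ is locally constant, and we may assume it is constant. The power sums
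\[
\sigma_\alpha(t,\eta):=\sum_{y\in Z_\eta(t)}y^\alpha,\qquad\alpha\in\ZZ_{\ge0}^k,
\]
are bounded and holomorphic in $t$. As $\eta\to\eta_0$ they converge to $\sigma_\alpha(\cdot,\eta_0)$ on the small ball, hence locally uniformly on $P'$ by Vitali's theorem. Thus they are continuous on $P'\times L$. It remains to note that the power sums separate points of the compact space of unordered $m$-tuples in $\bar P''$.
\end{proof}

In particular, the monic polynomials
\begin{equation}\label{weier}
w_i(t,y,\eta):=\prod_{y'\in Z_\eta(t)}(y_i-y_i'),\qquad1\le i\le k,
\end{equation}
are sections of $I_Y$ over $P\times L$.

Let $Q=Q'\times Q''\subset P$ be a polydisk centred at $0$ and $L'\subset L$ an open neighbourhood of $\omega$. We call $Q\times L'$ \emph{adapted} if all $Z_\eta(t)$ with $(t,\eta)\in Q'\times L'$ lie in one compact subset of $Q''$. By Lemma \ref{cont}, adapted sets form a base of neighbourhoods of $(x,\omega)$. Put $M:=\{0,\dots,m-1\}^k$, and for a vector $u=(u_\alpha)_{\alpha\in M}$ of functions of $t$ put $[u]:=\sum_\alpha u_\alpha y^\alpha$. If $Q\times L'$ is adapted, $\eta\in L'$ and $F\in\cO(Q)$, then successive Weierstrass division gives
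\begin{equation}\label{div}
F=\sum_{i=1}^kq_i\,w_i(\cdot,\eta)+[u],\qquad q_i\in\cO(Q),\quad u\in\cO(Q')^M .
\end{equation}
The $q_i$ and the \emph{remainder} $u$ are given by Cauchy integrals. They are therefore linear in $F$ and jointly continuous in $(F,\eta)$. The remainder of $[u]$ is $u$, for every $\eta$.

\section{Proofs: Preliminaries}

We use the classical Cartan theorems A and B freely, see \cite{GR}.

\subsection{An open mapping estimate}

\begin{lemma}\label{omt}
Let $Z$ be an analytic $\fa$-set interpolating over $D_0$. For every compact $E\subset D$ there are a compact $E'\subset D$ and $C>0$ with the following property. If $\varepsilon>0$, $F\in\cO_\fa(D)$, and $|F_\eta|\le\varepsilon$ on $Z_\eta\cap E'$ for all $\eta\in K$, then there is $H\in\cO_\fa(D)$ vanishing on $Y$ such that $|F_\eta-H_\eta|\le C\varepsilon$ on $E$ for all $\eta\in K$.
\end{lemma}

\begin{proof}
By the Tietze theorem, $\cO_\fa(Z\cap D)$ is the space of continuous functions on the part of $Y$ over $D_0$ whose pullbacks to $Z\cap D$ are holomorphic. A locally uniform limit of holomorphic functions on a reduced complex space is holomorphic \cite[Ch.~V]{GR}. So this is a Fr\'echet space for uniform convergence on compact sets. By the open mapping theorem, $F|_Y$ has an extension $F'$ bounded by $C\varepsilon$ on $E\times K$. Put $H:=F-F'$.
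\end{proof}

We will often use the following consequence of the definition of convergence of sets. If $h$ is continuous on a compact set $E$, then
\begin{equation}\label{usc}
\{W\in\cH(Z):|h|<\varepsilon\text{ on }W\cap E\}\quad\text{is open in }\cH(Z).
\end{equation}

\subsection{Matrices depending continuously on a parameter}
For a compact polycylinder $\Delta$, i.e., a product of compact convex subsets of $\CC$, let $\cB=\cB(\Delta)$ be the Banach algebra of continuous functions on $\Delta$ that are holomorphic in its interior. We use Douady's theorem on privileged neighbourhoods \cite[\S7]{Do}:

\smallskip
\emph{Given a finite free resolution of a coherent analytic sheaf near a point $z$ of a complex Euclidean space, there are arbitrarily small compact polycylinders $\Delta$, with $z$ in the interior, such that the induced complex of free $\cB(\Delta)$-modules is exact in positive degrees, and all its kernels and images are closed complemented subspaces.}
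\smallskip

In this subsection $\cO$ is the sheaf, on the product of a complex Euclidean space with $K$, of continuous functions holomorphic in the first variable. Let $A$ be an $l\times q$ matrix of sections of $\cO$ near $(z,\omega)$. A \emph{relation} of $A_\omega$ at $z$ is a germ $u\in\cO_z^q$ with $A_\omega u=0$. We call $A$ \emph{flat at $(z,\omega)$} if every such relation equals $\tilde u_\omega$ for some $\tilde u\in\cO^q_{(z,\omega)}$ with $A\tilde u=0$.

\begin{lemma}\label{flat}
{\rm (1)} Suppose that every relation of $A_\omega$ at $z$ has a representative $u$ on a neighbourhood $U$ of $z$ such that, for each $\varepsilon>0$ and all $\eta$ close enough to $\omega$, there is $u'\in\cO(U)^q$ with $A_\eta u'=0$ and $|u'-u|<\varepsilon$. Then $A$ is flat at $(z,\omega)$.

\smallskip
Now let $A$ be flat at $(z,\omega)$. Let $B$ be a $q\times r$ matrix over $\cO_{(z,\omega)}$, $r\ge0$, such that $AB=0$ and the columns of $B_\omega$ generate the relations of $A_\omega$ at $z$.

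{\rm (2)} At all points $(z',\eta)$ near $(z,\omega)$, the columns of $B_\eta$ generate the relations of $A_\eta$ at $z'$, the matrix $A$ is flat, and $\cO^r\overset{B}{\to}\cO^q\overset{A}{\to}\cO^l$ is exact.

{\rm (3)} If $u\in\cO^q_{(z,\omega)}$, $Au=0$ and $u_\omega=0$, then $u=Bv$ with $v_\omega=0$. The matrix $B$ is flat at $(z,\omega)$.

{\rm (4)} Let $f$ be a section of $\cO^l$ on an open neighbourhood $U\times L$ of $(z,\omega)$. If $f_\eta\in A_\eta\,\cO(U)^q$ for a dense set of $\eta\in L$, then the germ of $f$ lies in $A\,\cO^q_{(z,\omega)}$.
\end{lemma}

\begin{proof}
Let $B^0$ be a holomorphic $q\times r$ matrix whose columns generate the relations of $A_\omega$ at $z$; in (2)--(4) take $B^0=B_\omega$. Complete $A_\omega,B^0$ to a finite free resolution of the cokernel of $A_\omega$. By Douady's theorem, for arbitrarily small $\Delta$ there are bounded linear operators $S:\cB^l\to\cB^q$ and $T:\cB^q\to\cB^r$ with
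\[
B^0T+SA_\omega=\Id .
\]
Let $N_\eta$ be the kernel of $A_\eta$ in $\cB^q$. Then $\Pi:=B^0T$ is a projection onto $N_\omega$. The operators $A_\eta$ depend continuously on $\eta$ in norm.

(1) Take $\Delta$ inside the neighbourhoods $U$ given for the columns of $B^0$. The operator $\Psi_\eta:=\Pi+SA_\eta$ is the identity for $\eta=\omega$, so it is invertible for $\eta$ near $\omega$. For all $\eta$ close enough to $\omega$ there is a matrix $B'$ with $A_\eta B'=0$, so close to $B^0$ that $\Pi B'T$ is invertible on $N_\omega$. Hence each $b\in N_\omega$ equals $\Pi u=\Psi_\eta u$ for some $u\in N_\eta$. In other words, $A_\eta\Psi_\eta^{-1}b=0$. Applied to the columns $b$ of $B^0$, the continuous maps $\eta\mapsto\Psi_\eta^{-1}b$ give the required lifts.

(2), (3) Put $\Phi_\eta:=B_\eta T+SA_\eta$. For $\eta$ near $\omega$ we have $\|\Id-\Phi_\eta\|<1$. On the closed subspace $N_\eta$ the operator $\Phi_\eta$ equals $B_\eta T$, so it maps $N_\eta$ into itself. By the Neumann series, so does $\Phi_\eta^{-1}$. Therefore
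\begin{equation}\label{solve}
u=B_\eta T\Phi_\eta^{-1}u\qquad\text{for all }u\in N_\eta .
\end{equation}
Given $u\in\cO^q_{(z,\omega)}$ with $Au=0$, take $\Delta$ so small that $u$ is defined and satisfies $Au=0$ near $\Delta\times\{\omega\}$, and set $v_\eta:=T\Phi_\eta^{-1}u_\eta$. Then $u=Bv$, and $v_\omega=0$ if $u_\omega=0$. This proves exactness at $(z,\omega)$ and the first assertion of (3).

Let $c$ be a relation of $B_\omega$, regarded as independent of $\eta$. By what we have just proved, $Bc=Bv$ with $v_\omega=0$. Then $c-v$ lifts $c$, so $B$ is flat.

Now fix one $\Delta$ inside a ball on which $A_\eta,B_\eta$ are defined for $\eta$ near $\omega$. By Cartan's theorem A, the relations of $A_\eta$ at an interior point $z'$ of $\Delta$ are generated by elements of $N_\eta$. By \eqref{solve} they are generated by the columns of $B_\eta$. So $A$ is flat at $(z',\eta)$, and the argument above, applied at that point, gives exactness there.

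(4) Take $\Delta\subset U$. If $f_\eta=A_\eta w$ with $w\in\cB^q$, then
\[
w=\Phi_\eta^{-1}B_\eta Tw+\Phi_\eta^{-1}Sf_\eta ,
\]
and the first term lies in $N_\eta$. Hence $f_\eta=A_\eta\Phi_\eta^{-1}Sf_\eta$. This holds for a dense set of $\eta$ near $\omega$, and so by continuity for all such $\eta$.
\end{proof}

\subsection{$\bar\partial$-equation}\label{dbar}
We use H\"ormander's theorem in the following form \cite{De}. Let $\beta$ be a K\"ahler form on a Stein manifold. Let $\Phi$ be locally the sum of a smooth and a plurisubharmonic function, with $\ddb\Phi+{\rm Ric}\,\beta\ge\beta$. Then every $\bar\partial$-closed $(0,1)$-form $v$ with $\int|v|^2e^{-\Phi}\beta^n<\infty$ equals $\bar\partial u$ for some $u$ with $\int|u|^2e^{-\Phi}\beta^n<\infty$. This applies to $X$, since a covering of a Stein manifold is Stein.

\section{Proof of Theorem \ref{main}}\label{secmain}

The main step is local.

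\begin{proposition}\label{local}
Let $Z$ be a stable analytic $\fa$-set and $x\in Z_\omega$.

{\rm (1)} Near $(x,\omega)$ the sheaf $I_Y$ has a finite free resolution, and it is generated by a row $h$ of sections such that each $h_\eta$ generates the ideal sheaf of $Z_\eta$.

{\rm (2)} Near $(x,\omega)$, every $f\in\cO_\fa(Z)$ is the restriction to $Y$ of a section of $\cO$.
\end{proposition}

\begin{proof}
By Lemma \ref{ss} we can use the model of subsection \ref{model}. On $P'\times L$ consider the matrix of traces
\[
A:=(\sigma_{\alpha+\gamma})_{\gamma,\alpha\in M},\qquad(A_\eta u)_\gamma(t)=\sum_{y\in Z_\eta(t)}[u](t,y)\,y^\gamma .
\]
Linear combinations of the monomials $y^\gamma$, $\gamma\in M$, take arbitrary values on any set of at most $m$ points. Hence, for a function $F$ on $Z_\eta(t)$,
\begin{equation}\label{moments}
\sum_{y\in Z_\eta(t)}F(y)y^\gamma=0\ \text{ for all }\gamma\in M\quad\Longleftrightarrow\quad F=0 .
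\end{equation}
In particular, $A_\eta u=0$ if and only if $[u]$ vanishes on $Z_\eta$.

\smallskip
\emph{Step 1: $A$ is flat at $(0,\omega)$.} Let $u$ be a relation of $A_\omega$ at $0$. Then $[u]\in I_x(Z_\omega)$. By stability there is an adapted set $Q\times L'$ such that, for $\eta$ near $\omega$, the function $[u]$ is as close as we wish on $Q$ to some $F\in\cO(Q)$ vanishing on $Z_\eta\cap Q$. The remainder $u'$ of $F$ in \eqref{div} satisfies $A_\eta u'=0$. By continuity of the division, $u'$ is close to $u$ on a fixed smaller polydisk. So Lemma \ref{flat}(1) applies.

\smallskip
\emph{Step 2: generators.} Choose a matrix $B$ for $A$ as in Lemma \ref{flat}, with columns $b^1,\dots,b^r$, and set
\[
h:=(w_1,\dots,w_k,[b^1],\dots,[b^r]).
\]
This is a row of sections of $I_Y$. Take an adapted set $Q\times L'$ so small that Lemma \ref{flat}(2) holds on $Q'\times L'$, and let $\eta\in L'$. If $F\in\cO(Q)$ vanishes on $Z_\eta$, then its remainder is a relation of $A_\eta$. So it is, locally in $t$, a combination of the columns of $B_\eta$. Such functions $F$ generate the ideal sheaf of $Z_\eta$ on $Q$, by Cartan's theorem A. Therefore so does $h_\eta$.

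\smallskip
\emph{Step 3: $h$ is flat at $(x,\omega)$.} Let $c$ be a relation of $h_\omega$ at $x$, regarded as independent of $\eta$. Then $F:=hc$ is a germ of $I_Y$ with $F_\omega=0$. Divide $F$ as in \eqref{div} on a small adapted set. The $q_i$ and $u$ are sections of $\cO$ which vanish at $\eta=\omega$, and $Au=0$. By Lemma \ref{flat}(3), $u=Bv$ with $v_\omega=0$. Thus $F=hc'$ with $c'_\omega=0$, and $c-c'$ lifts $c$.

\smallskip
\emph{Step 4: proof of {\rm(1)}.} By Lemma \ref{flat}(2), $h$ is flat at all points near $(x,\omega)$. Let $F$ be a section of $I_Y$ on a small neighbourhood $U\times L''$ of such a point, where $U$ is a ball. By Step 2 and Cartan's theorem B, $F_\eta\in h_\eta\,\cO(U)^{k+r}$ for all $\eta\in L''$. Lemma \ref{flat}(4) now shows that $h$ generates $I_Y$ near $(x,\omega)$.

By Hilbert's syzygy theorem, $h_\omega$ can be continued to a finite free resolution of $I_x(Z_\omega)$. We lift its matrices one after another, so that consecutive products vanish. This is possible because each lifted matrix is again flat, by Lemma \ref{flat}(3). By Lemma \ref{flat}(2), used with $r=0$ at the last place, the lifted complex is exact on a neighbourhood of $(x,\omega)$.

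\smallskip
\emph{Step 5: proof of {\rm(2)}.} Regard $f$ as a continuous function on $Y$, and put
\[
\tau_\gamma(t,\eta):=\sum_{y\in Z_\eta(t)}f_\eta(t,y)\,y^\gamma,\qquad\gamma\in M.
\]
The vector $\tau$ is continuous on $Q'\times L'$ by Lemma \ref{cont}. If $\eta\in j(G)\cap L'$, then $f_\eta$ is a translate of $f$, so it is holomorphic on $Z_\eta$ and extends holomorphically to $Q$. The remainder $u$ of such an extension satisfies $\tau(\cdot,\eta)=A_\eta u$. These $\eta$ are dense in $L'$. It follows that $\tau(\cdot,\eta)$ is holomorphic for all $\eta\in L'$. By Lemma \ref{flat}(4), $\tau=A\tilde u$ for a section $\tilde u$ of $\cO^M$ near $(0,\omega)$. By \eqref{moments}, $[\tilde u]=f$ on $Y$ near $(x,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Since $I_Y=\cO$ off $Y$, Proposition \ref{local}(1) shows that $I_Y$ is coherent. Together with Theorem \ref{AB} it also gives (d). Conversely, (d) implies (a) by Lemma \ref{crit}.

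(a)$\Rightarrow$(b). By Proposition \ref{local}(2), each $f\in\cO_\fa(Z)$ defines a global section of $\cO/I_Y$. By Theorem \ref{AB} we have $H^1(c_\fa X,I_Y)=0$, so this section lifts to $\cO_\fa(X)$. Thus $Z$ is interpolating over $X_0$.

Now let $D_0\subset X_0$ be a Stein domain. As $D$ may be disconnected, we reduce to the case just treated. Take a proper holomorphic embedding $e:D_0\to\CC^l$, and for $W\in\cH(Z)$ put
\[
W^\sharp:=\{(z,e(p(z))):z\in W\cap D\}\subset X\times\CC^l .
\]
Since $e$ is proper, $W^\sharp$ is a closed analytic set and depends continuously on $W$. Hence $Z^\sharp$ is an analytic $\fa$-set for the connected covering $X\times\CC^l\to X_0\times\CC^l$, with $(Z^\sharp)_\omega=(Z_\omega)^\sharp$. It is stable, because the ideal of $W^\sharp$ is locally generated by that of $W$ and by the components of $\zeta-e(p(z))$, $\zeta\in\CC^l$. The description in the proof of Lemma \ref{omt} identifies $\cO_\fa(Z^\sharp)$ with $\cO_\fa(Z\cap D)$. So we extend a given function from $Z^\sharp$ to $X\times\CC^l$ and restrict the result to the graph of $e\circ p$.

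(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Let $x\in W\in\cH(Z)$. Let $D_0\ni p(x)$ be a member of the cover, and $U\ni x$ the sheet over it. By \eqref{equiv}, $\cO_\fa(D)=\Gamma(U\times K,\cO)$. Take a compact neighbourhood $E\subset U$ of $x$, and $E',C$ from Lemma \ref{omt}. By \eqref{equiv} again, we may assume $E'\subset U$.

Let $h\in\cO(U)$ vanish on $W\cap U$; such functions generate $I_x(W)$. By \eqref{usc} the set
\[
L_\varepsilon:=\{\eta\in K:|h|<\varepsilon\text{ on }Z_\eta\cap E'\}
\]
is open and contains every $\eta$ for which $Z_\eta$ is close enough to $W$. Given $\eta_0\in L_\varepsilon$, take a continuous $\chi:K\to[0,1]$ supported in $L_\varepsilon$ with $\chi(\eta_0)=1$. Apply Lemma \ref{omt} to $F(z,\eta):=\chi(\eta)h(z)$. The resulting function $H_{\eta_0}$ vanishes on $Z_{\eta_0}\cap U$, and $|h-H_{\eta_0}|\le C\varepsilon$ on $E$. So $Z$ is stable at $(W,x)$.
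\end{proof}

\section{Proofs of Theorem \ref{global} and Corollaries \ref{hyper}, \ref{ci}}\label{secglobal}

The product $\chi(\eta)h(z)$ used above has no global meaning. We replace it by a Poincar\'e series of a rapidly decaying function that vanishes on $W$.

Embed $X_0$ in $\CC^l$ as a closed submanifold, and let $\beta$ be the pullback to $X$ of the Euclidean K\"ahler form. Take a locally finite cover of $X_0$ by evenly covered domains of Euclidean diameter less than $1$, with a subordinate smooth partition of unity. Let $\{U_i\}$ be the family of all sheets over these domains, and $\{\theta_i\}$, $\theta_i\in C_c^\infty(U_i)$, the lifted partition of unity.

\begin{lemma}\label{pot}
For $W\in\cH(Z)$ there is a function $\psi:X\to[-\infty,0]$, locally the sum of a smooth and a plurisubharmonic function, and smooth off $W$, such that

{\rm (1)} $\ddb\psi\ge-(c\circ p)\beta$ for some $c\in C(X_0)$;

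{\rm (2)} $\psi(z)/\log\delta_W(z)\to1$ as $z\notin W$ tends to a regular point of $W$.
\end{lemma}

\begin{proof}
Choose cut-off functions $\chi_i\in C_c^\infty(U_i)$, lifted from $X_0$, with $0\le\chi_i\le1$ and $\chi_i=1$ near $\supp\theta_i$. The function $\kappa(z,\zeta):=\sum_i\chi_i(z)\theta_i(\zeta)$ is smooth, $G$-invariant and equal to $1$ near the diagonal. On its support, $p(z)=p(\zeta)$ only if $z=\zeta$. Let $R(w):=-|w|^{-2d}/s_d$, where $s_d$ is the area of the unit sphere in $\RR^{2d}$. If $d=0$, let $R(w):=\log|w|$. Put
\[
\psi(z):=\int_W\kappa(z,\zeta)\,R\bigl(p(z)-p(\zeta)\bigr)\,d{\rm vol}_{2d}(\zeta),
\]
with the Euclidean volume.

(1) Fix $z_0\in X$, and identify a small neighbourhood of it with its image in $\CC^l$. Take a cut-off function $\theta\ge0$ supported there and equal to $1$ near $z_0$. For $z$ near $z_0$, replacing $\kappa(z,\zeta)$ by $\theta(\zeta)$ changes $\psi$ by an integral with a smooth kernel. The $C^2$ norm of this integral is at most a constant times the volume of $W$ in a fixed compact set.

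For $d=0$ the remaining integral is plurisubharmonic. For $d\ge1$ it is defined for $z\in\CC^l$. Up to a positive factor, it is the decreasing limit as $\varepsilon\downarrow0$ of the integrals over $\zeta\in W$ of the forms
\[
\theta(\zeta)R_\varepsilon(w)\,(\ddb|w|^2)^d,\qquad w=z-\zeta,\quad R_\varepsilon(w):=-(|w|^2+\varepsilon)^{-d}.
\]
The current of integration over $W$ is closed, so $\ddb$ commutes with this fibre integration. A direct computation gives
\[
\ddb R_\varepsilon\wedge(\ddb|w|^2)^d=d\cdot\bigl(\ddb\log(|w|^2+\varepsilon)\bigr)^{d+1}\ge0 .
\]
All other terms contain derivatives of $\theta$, which vanish for $\zeta$ near $z_0$. So for $z$ near $z_0$ they are again bounded by a constant times the volume, uniformly in $\varepsilon$.

By Definition \ref{aset}(1), the resulting lower bound for $\ddb\psi$ near $z_0$ is uniform over all translates of $W$. Since $\kappa$ is $G$-invariant, this proves (1).

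(2) Let $z$ be at a small Euclidean distance $\delta$ from $W$, near a regular point. Parametrize $W$ by the vectors $s$, $|s|<r$, of its tangent space at the point nearest to $z$. Then $|z-\zeta|^2=(1+O(r+\delta))(\delta^2+|s|^2)$, and the volume element is $(1+O(r))\,ds$. Since
\[
\int_{|s|<r}(\delta^2+|s|^2)^{-d}\,ds=s_d\log(1/\delta)+O(1)\qquad(\delta\to0)
\]
and $r$ can be taken arbitrarily small, (2) follows. The case $d=0$ is obvious.
\end{proof}

\begin{lemma}\label{decay}
Let $x$ be a regular point or an isolated singular point of $W\in\cH(Z)$. Let $h\in I_x(W)$ and $N\ge1$. Then there is $\varphi\in\cO(X)$ vanishing on $W$ such that
\[
\varphi-h\in\fm_x^N,\qquad\varphi\in\fm_{g\cdot x}^N\ \text{ for }g\ne1,\qquad\sum_{g\in G}\sup_{g\cdot E}|\varphi|<\infty
\]
for every compact $E\subset X$.
\end{lemma}

\begin{proof}
The group $G$ is countable; list its elements as $\gamma_1,\gamma_2,\dots$. Give the letters $\gamma_i^{\pm1}$ the weight $2i$, and let $|g|$ be the least total weight of a word representing $g$. Then $\bigl||\gamma g|-|\gamma|\bigr|\le|g|$. Moreover $\sum_ge^{-|g|}<\infty$, because $\sum_i2e^{-2i}<1$.

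Choose one sheet over each member of our cover of $X_0$, and let $\theta$ be the sum of the corresponding $\theta_i$. Then $\sum_g\theta(g^{-1}\cdot z)=1$, and the sum is locally finite. Put $\ell(z):=\sum_g|g|\,\theta(g^{-1}\cdot z)$. The functions
\[
\ell(\gamma\cdot z)-|\gamma|=\sum_g(|\gamma g|-|\gamma|)\,\theta(g^{-1}\cdot z)
\]
are bounded in $C^2$ on compact sets, uniformly in $\gamma$. So $\ddb\ell$ is bounded over compact subsets of $X_0$. By Lemma \ref{pot}(1), for a smooth function $\rho$ on $X_0$ with sufficiently large Levi form, the weight
\[
\Phi:=(2k+1)\psi+(n+N)\log|p-p(x)|^2-2\ell+\rho\circ p
\]
satisfies $\ddb\Phi+{\rm Ric}\,\beta\ge\beta$. The real codimension of $W$ is $2k$. So Lemma \ref{pot}(2) shows that, near a regular point of $W$ outside $G\cdot x$, the function $\delta_W^2e^{-\Phi}$ is integrable and $e^{-\Phi}$ is not.

Let $\vartheta$ be a cut-off function equal to $1$ near $x$. We take its support so small that $h$ is defined there and vanishes on $W$, and that it contains no singular point of $W$ and no point of $G\cdot x$ other than $x$. The form $v:=h\,\bar\partial\vartheta$ is $O(\delta_W)$ and vanishes near $x$. Hence $\int|v|^2e^{-\Phi}\beta^n<\infty$. Solve $\bar\partial u=v$ as in subsection \ref{dbar}, and put $\varphi:=\vartheta h-u\in\cO(X)$.

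The function $u$ is smooth, and holomorphic near $G\cdot x$. Since $\psi\le0$, the logarithmic term forces $u$ to vanish to order at least $N$ on $G\cdot x$. The non-integrability of $e^{-\Phi}$ forces it to vanish at all other regular points of $W$, and hence on $W$.

Finally, let $E_1$ be a compact neighbourhood of $E$. On $g\cdot E_1$ we have $\Phi\le C-2|g|$, with $C$ independent of $g$. So $\int_{g\cdot E_1}|\varphi|^2\beta^n=O(e^{-2|g|})$, and the mean value inequality gives $\sup_{g\cdot E}|\varphi|=O(e^{-|g|})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Fix $\omega\in K$ with $Z_\omega=W$. Let $J\subset\cO_x$ be the ideal generated by the functions $H_\omega$, where $H\in\cO_\fa(X)$ vanishes on $Y$. By Lemmas \ref{crit} and \ref{ss} it suffices to show that $I_x(W)\subset J$.

Let $h\in I_x(W)$ and $N\ge1$, and take $\varphi$ from Lemma \ref{decay}. Let $E$ be a compact neighbourhood of $x$, and take $E',C$ from Lemma \ref{omt} with $D_0=X_0$. Given $\varepsilon>0$, choose a non-empty finite set $S\subset G$ with $\sum_{g\notin S}\sup_{g\cdot E'}|\varphi|<\varepsilon/2$. By \eqref{usc} there is an open neighbourhood $L$ of $\omega$ such that
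\[
|\varphi|<\frac{\varepsilon}{2\,{\rm card}\,S}\quad\text{on }Z_\eta\cap(S\cdot E')\quad\text{for all }\eta\in L.
\]
Take a continuous $\chi:K\to[0,1]$ supported in $L$ with $\chi(\omega)=1$, and set
\[
F_\eta(z):=\sum_{g\in G}\chi(\eta g^{-1})\,\varphi(g\cdot z).
\]
The series converges uniformly on compact subsets of $X\times K$, and its sum satisfies \eqref{equiv}. So $F\in\cO_\fa(X)$. By the choice of $\varphi$ we have $F_\omega-h\in\fm_x^N$.

If $z\in Z_\eta\cap E'$, then $g\cdot z\in Z_{\eta g^{-1}}\cap g\cdot E'$, and the $g$-th term vanishes unless $\eta g^{-1}\in L$. Hence $|F_\eta(z)|\le\varepsilon$. Lemma \ref{omt} gives $H$ with $H_\omega\in J$ and $|F_\omega-H_\omega|\le C\varepsilon$ on $E$.

Let $\varepsilon\to0$. By the Cauchy estimates, the class of $h$ in the finite-dimensional space $\cO_x/\fm_x^N$ is a limit of elements of the image of $J$, so it lies in that image. Thus $h\in J+\fm_x^N$ for all $N$, and $h\in J$ by Krull's intersection theorem.
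\end{proof}

\begin{proof}[Proof of Corollary \ref{hyper}]
Part (2) follows from Theorems \ref{main} and \ref{global}. For (1) it remains to show that a hypersurface with simple limits is stable. Here $k=1$, and the polynomial $w_1(\cdot,\omega)$ in \eqref{weier} has simple roots for generic $t$. Therefore it generates $I_x(Z_\omega)$, and Lemma \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ci}]
The limits of translates of $f$ are the maps $f_\omega$, $\omega\in K$. Let $f_\omega(x)=0$. In generic coordinates $(t,y)$ centred at $x$ there are arbitrarily small polydisks $P'\times P''$ such that $f_\omega\ne0$ on $\bar P'\times\partial P''$. By Rouch\'e's theorem \cite[\S10]{Ch}, the number $\mu\ge1$ of zeros of $f_\eta(t,\cdot)$ in $P''$, counted with multiplicities, is the same for all $t\in P'$ and all $\eta$ near $\omega$. Hence $f_\eta^{-1}(0)$ depends continuously on $\eta$, which gives Definition \ref{aset}(2). In generic coordinates the same argument bounds the degrees of all projections onto coordinate $d$-planes. By Wirtinger's formula this bounds the volume of $f_\eta^{-1}(0)$ near $x$. As $K$ is compact, $Z$ is an analytic $\fa$-set, and $Z_\omega=f_\omega^{-1}(0)$.

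Suppose that the rank condition holds. A generically reduced complete intersection is reduced, so the components of $f_\omega$ generate the ideal sheaf of $Z_\omega$. This is condition (d) of Theorem \ref{main}.

Conversely, let $Z$ be interpolating over $X_0$, and let $x$ be a regular point of $Z_\omega$. By Theorem \ref{global} we may take $P'\times P''$ as in Definition \ref{simple}. Choose $\eta\in j(G)$ close to $\omega$. In this polydisk $Z_\eta$ is a graph, and $df_\eta$ has rank $k$ at some point of it. There the kernel of $df_\eta$ is the tangent space of the graph, so $\partial f_\eta/\partial y$ is invertible. Hence $\mu=1$, and therefore $\partial f_\omega/\partial y$ is invertible at $x$.
\end{proof}

\section{Proofs of Theorem \ref{exp} and Proposition \ref{nsa}}\label{seclast}

\subsection{Proof of Theorem \ref{exp}}
We use Ax's theorem \cite[Thm.~3]{Ax} in the following form. \emph{If $y_1,\dots,y_N$ are holomorphic functions on a ball, and no non-trivial integer combination of them is constant, then}
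\[
{\rm tr.deg}_\CC\,\CC(y_1,\dots,y_N,e^{y_1},\dots,e^{y_N})\ge N+{\rm rank}(dy_1,\dots,dy_N).
\]

Put $y_j:=i\langle\mu_j,z\rangle$. Every limit of translates of $f$ has the form $\tilde f=P(\xi_1e^{y_1},\dots,\xi_Ne^{y_N})$ with $|\xi_j|=1$. It is an exponential sum with the same frequencies and with non-zero coefficients $\tilde c_\lambda$. By Corollary \ref{ci} and Theorem \ref{main}, applied with $X=\CC^n$, it suffices to show that $\tilde f$ and $d\tilde f$ cannot both vanish on a piece $\Sigma$ of smooth hypersurface. Suppose that they do. We may assume that $\Sigma$ is biholomorphic to a ball.

\emph{Case 1: a non-trivial integer combination of the $y_j$ is constant on $\Sigma$.} Then $\langle v,z\rangle$ is constant on $\Sigma$ for some non-zero $v\in\RR^n$. Write $z=z'+sv$ with $\langle v,z'\rangle=0$, so that $\Sigma$ is open in a hyperplane $\{s=s_0\}$. Grouping the frequencies along the lines $\Gamma$ parallel to $v$ that meet $\Lambda$, we get
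\[
\tilde f=\sum_\Gamma e^{i\langle\lambda_\Gamma,z'\rangle}g_\Gamma(s),\qquad g_\Gamma(s):=\sum_{\lambda\in\Lambda\cap\Gamma}\tilde c_\lambda e^{i\langle\lambda,v\rangle s},
\]
where $\lambda_\Gamma$ is any point of $\Gamma$. The exponentials in $z'$ are linearly independent. Hence $g_\Gamma(s_0)=g_\Gamma'(s_0)=0$ for every $\Gamma$. This is impossible when $g_\Gamma$ has one or two terms, and by hypothesis such a line $\Gamma$ exists.

\emph{Case 2: there is no such combination.} Let $r$ be the dimension of the real span of the $\mu_j$. On $\Sigma$, the $y_j$ generate a field of transcendence degree at most $r$, and their differentials have rank at least $r-1$. By Ax's theorem, the $e^{y_j}$ generate a field of transcendence degree at least $N-1$. So the image of $\Sigma$ under $(\xi_je^{y_j})_{j=1}^N$ is Zariski dense in $\{Q=0\}\subset(\CC^*)^N$ for an irreducible factor $Q$ of $P$.

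Consider the derivations $\mathcal D_l:=\sum_j(\mu_j)_l\,w_j\,\partial/\partial w_j$, $1\le l\le n$. Since $d\tilde f=0$ on $\Sigma$, the polynomial $Q$ divides every $\mathcal D_lP$. Since $Q$ is a simple factor of $P$, it divides $\mathcal D_lQ$. The Newton polytope of $\mathcal D_lQ$ lies in that of $Q$, so $\mathcal D_lQ$ is a constant multiple of $Q$. This means that all monomials $w^a$ of $Q$ have the same frequency $\sum_ja_j\mu_j$. The $\mu_j$ are independent over $\ZZ$, so $Q$ is a monomial, that is, a unit. This contradiction completes the proof. \qed

\subsection{Proof of Proposition \ref{nsa}}
Choose $u\in\fa$ with $\bar u\notin\fa$ and $\|u\|\le1/2$. Let $U_0$ be an evenly covered coordinate unit ball with coordinates $z$, and identify it with one sheet $U$ over it. Define
\[
h(g\cdot z):=(z_1-u(g),z_2,\dots,z_n),\qquad z\in U,\quad g\in G.
\]
Since $\fa$ is invariant under right translations, $h\in\cO_\fa(p^{-1}(U_0))^n$. Its zero set is the discrete set $Z=\{g\cdot(u(g),0,\dots,0):g\in G\}$. The function $f:=\bar z_1|_Z$ is the restriction of the pullback of a continuous function on $X_0$, so $f\in\cO_\fa(Z)$.

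Suppose that $F\in\cO_\fa(X)$ extends $f$, and write $F(g\cdot(s,0,\dots,0))=\sum_\nu a_\nu(g)s^\nu$. The left-hand side is a norm continuous $\fa$-valued function of $s$. Cauchy's formula on $|s|=3/4$ gives $a_\nu\in\fa$ and $\|a_\nu\|\le C(4/3)^\nu$. Substituting $s=u(g)$, we obtain $\bar u=\sum_\nu a_\nu u^\nu$, where the series converges in norm. So $\bar u\in\fa$, a contradiction. \qed

\end{document}
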